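\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\odd}{\operatorname{odd}}
\newcommand{\mst}{\operatorname{mst}}
\newcommand{\obj}{\operatorname{obj}}
\newcommand{\eps}{\epsilon}

\title{An Improved Approximation Algorithm for\\ Prize-Collecting Connected $T$-Joins}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the prize-collecting connected $T$-join problem has a deterministic $2.48$-approximation algorithm. The previous guarantee, due to Cheriyan, Friggstad and Gao, was $3-4/|T|$, which tends to $3$ as $T$ grows.

The same analysis gives a Lagrangian multiplier preserving $2.53$-approximation, and a $2.13$-approximation when every vertex is either required or free to skip.
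\end{abstract}

\tableofcontents

\section{Introduction}

Connected $T$-joins are a common generalization of traveling salesperson tours and paths. We are given a set of vertices $V$, a metric $c$ on $V$, and a nonempty set $T\subseteq V$ of even size. A \emph{$T$-tour}, or connected $T$-join, is a multiset $H$ of edges that forms a connected graph on its set of endpoints $V(H)$ and whose odd degree vertices are exactly $T$. In the \emph{prize-collecting} problem, which is our subject, each $v\notin T$ has a penalty $\pi_v\in[0,\infty]$, and we look for a $T$-tour minimizing
\[
\obj(H)=c(H)+\pi(V\setminus V(H)).
\]
The problem on a general weighted graph reduces to this one by passing to shortest path distances.

When all vertices must be visited, a long line of work \cite{Hoo91,CFG15,Seb13,Tra20} has lowered the approximation ratio from $5/3$ to $11/7$. When $T$ is small, penalties are also well understood. The prize-collecting TSP was first approximated within $5/2$ \cite{BGSW93} and then within $2$ \cite{GW95}. After further progress, including \cite{ABHK11,BKN24}, Alimi \cite{Ali26} recently obtained a ratio below $3/2$. A reduction of Li \cite{Li26} carries this over to any fixed number of prescribed vertices.

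However, none of these results handles penalties together with a set $T$ of unbounded size. For that problem, the best guarantee we know of is the one proved by Cheriyan, Friggstad and Gao \cite{CFG15} in 2012. Their primal-dual algorithm has ratio $3-4/|T|$ for $|T|\ge4$, and they showed that this is tight against the dual solution it builds. In this work we move the ratio a constant distance away from $3$:

\begin{theorem}\label{thm:main}
Let $\rho=\frac{11+2\ln2}{5}<2.478$. For every fixed $\eps>0$, Algorithm 1 runs in deterministic polynomial time and returns a $T$-tour whose objective value is at most
\[
(\rho+\eps)\,c(H)+2\,\pi(V\setminus V(H))
\]
for every $T$-tour $H$. In particular, the prize-collecting connected $T$-join problem has a $2.48$-approximation algorithm.
\end{theorem}

This improves on \cite{CFG15} whenever $|T|\ge8$. We do not reach the ratio $2$, nor the ratio known without penalties; see Section~\ref{sec:conclusion}.

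\subsection{Other Consequences}

\paragraph{Preserving the penalties.} The algorithm of \cite{CFG15} is Lagrangian multiplier preserving, meaning that it loses no factor on the penalties. We can keep this property at a small price.

\begin{theorem}\label{thm:lmp}
For every fixed $\eps>0$, one can find in deterministic polynomial time a $T$-tour whose objective value is at most $(\rho'+\eps)\,c(H)+\pi(V\setminus V(H))$ for every $T$-tour $H$, where $\rho'=\frac73+\frac23\ln\frac43<2.526$.
\end{theorem}

\paragraph{Steiner $T$-tours.} Suppose every penalty is $0$ or $\infty$. For tours and paths this case is no harder than the spanning one, since the vertices of penalty zero can be shortcut. For general $T$ they cannot, as Example~\ref{ex:star} shows.

\begin{theorem}\label{thm:steiner}
If all penalties lie in $\{0,\infty\}$, then for every fixed $\eps>0$ there is a deterministic $(\rho''+\eps)$-approximation algorithm, where $\rho''=\frac{5+2\ln 2}{3}<2.129$.
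\end{theorem}

\subsection{New techniques and contributions}

Call a vertex a \emph{terminal} if it is in $T$ or has infinite penalty, and \emph{optional} otherwise. Optional vertices have even degree in every $T$-tour, so one might hope that they never help with connectivity. This hope is false.

\begin{example}\label{ex:star}
Let $T$ consist of $n$ vertices at pairwise distance $2$, and add an optional vertex of penalty zero at distance $1$ from all of them. The star is a $T$-tour of cost $n$. A path through $T$ is a minimum spanning tree of the terminals. It costs $2(n-1)$, and correcting its parity costs another $n-2$. The ratio is $3-4/n$.
\end{example}

So we face a Steiner tree problem, in which part of every error is paid twice. Our proof rests on two observations about how parity interacts with it.

\paragraph{Even branching.} After suitable shortcuts, an optional vertex at which a $T$-tour branches has degree at least four. This limits the \emph{loss} of the tour, which is the cost of attaching its branch vertices to terminals.

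\begin{lemma}[Informal, see Lemma~\ref{lem:pieces}]
Every $T$-tour $H$ yields a Steiner tree on the terminals with pieces of bounded size, cost about $c(H)$, and loss at most about $c(H)/3$.
\end{lemma}

For arbitrary Steiner trees the corresponding fraction is $1/2$ \cite{RZ05}.

\paragraph{Odd moats pay a refund.} The primal-dual tree can be longer than $H$ only on account of moats that $H$ crosses once, or not at all. Moats of the second kind are covered by penalties. Moats of the first kind contain an odd number of vertices of $T$. They are therefore crossed by the $T$-join inside our tree, which need not be doubled. This refund cancels half of the excess. It is thus enough for a Steiner tree algorithm to recover the other half, and the loss bound lets us do nearly that.

\paragraph{Tools from earlier work.} Moat growing and pruning are due to Agrawal, Klein and Ravi \cite{AKR95} and Goemans and Williamson \cite{GW95}, and were applied to $T$-tours in \cite{CFG15}. We improve the resulting tree by the loss-contracting method of Robins and Zelikovsky \cite{RZ05}, using the decomposition of Borchers and Du \cite{BD97}. We run this method on the merge times of the moats instead of on distances. Improving a primal-dual solution while keeping its moats fixed is an idea from recent work on Steiner forest \cite{AGHJM25,GT25}, and comparing it with a Steiner tree algorithm goes back to \cite{ABHK11}. Lemma~\ref{lem:copies} is Alimi's \cite{Ali26}. We prove everything in the form in which we use it, apart from the textbook facts on joins in Section~\ref{sec:joins}.

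\subsection{Outline of rest of paper}
Section~\ref{sec:prelims} describes the algorithm and the lower bounds, and Section~\ref{sec:overview} explains the argument informally. Section~\ref{sec:structure} studies the structure of $T$-tours. Section~\ref{sec:tree} bounds the cost of our tree. In Section~\ref{sec:together} we correct parity and prove the three theorems.

\section{Preliminaries}\label{sec:prelims}

\subsection{Notation}
We write $R$ for the set of terminals, so $T\subseteq R$. A set of vertices is \emph{free} if it contains no terminal. For a multiset of edges $A$, let $\odd(A)$ be its set of odd degree vertices, and let $d_A(S)$ be the number of its edges with exactly one endpoint in $S$. Multiset union is written $+$. We use $\mst(M)$ for the weight of a minimum spanning tree of a weighted multigraph $M$.

In the analysis we fix a $T$-tour $H$ of finite objective value, and put
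\[
L=c(H),\qquad P=\pi(V\setminus V(H)).
\]

\subsection{Algorithm}\label{sec:alg}
The algorithm has a rational parameter $b>0$ and a constant integer parameter $h\ge1$. It uses three ingredients.

\paragraph{Moat growing.} Give each optional vertex the budget $\beta_v=b\pi_v$, and each terminal an infinite budget. We maintain a partition of $V$, starting from singletons. Every set that is ever a part is called a \emph{moat}, and has a variable $\lambda_S$ which starts at zero. A current moat $S$ is \emph{active} while $\sum_{S'\subseteq S}\lambda_{S'}<\beta(S)$, and is \emph{dead} once equality holds.

The variables of all active moats grow at unit speed. The \emph{load} of an edge $e$ is the sum of $\lambda_S$ over the moats $S$ containing exactly one of its endpoints. When the load of an edge between two current moats reaches its length, we merge these moats and record the edge as a \emph{merge edge}. Simultaneous events are handled one at a time, and we stop when one part remains.

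The moats form a laminar family. The merge edges form a spanning tree of $V$, in which every moat induces a subtree. Dead moats are free. The following is immediate from the construction.

\begin{fact}\label{fact:moats}
Every edge has load at most its length, with equality for merge edges. For every $X\subseteq V$ we have $\sum_{S\subseteq X}\lambda_S\le\beta(X)$, with equality if $X$ is a union of dead moats.
\end{fact}

For terminals $u,v$, let $w(u,v)$ be twice the time at which they first lie in a common moat.

\paragraph{Completion.} Given an edge set $F$, write $u\sim v$ if $u$ and $v$ are terminals connected by $F$. Identify equivalent terminals. Scan the merge edges in the order in which they were recorded, and accept those that close no cycle with the edges accepted so far. Then, as long as some dead moat has exactly one remaining edge leaving it, delete all remaining vertices of that moat and their edges.

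The remaining edges form the \emph{completion} of $F$. The remaining vertices include $R$. Deletions preserve connectivity, so the completion is a tree once equivalent terminals are identified.

\paragraph{Pieces.} These are the objects that the algorithm buys.

\begin{definition}[Piece]
A \emph{piece} is a tree $X$ with at most $2^{h+2}$ nodes, each labelled by a vertex of $V$. The length of an edge is the distance between the labels of its ends. Some nodes, all labelled by terminals, are \emph{marked}, and some edges are \emph{light}. We require that each connected component of the forest formed by all nodes and the light edges contains exactly one marked node.

We write $c(X)$ for the total length of $X$, and $\ell(X)$ for the length of its light edges, called its \emph{loss}. Contracting the light edges onto the marked nodes turns the other edges into edges between terminals. We denote this set of edges, with their old lengths as weights, by $X^\circ$.
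\end{definition}

Thus $X^\circ$ has weight $c(X)-\ell(X)$ and connects the labels of all marked nodes. For a connected weighted multigraph $M$ on $R$, let
\[
\Delta_M(X)=\mst(M)-\mst(M+X^\circ).
\]

\medskip
\noindent\fbox{\parbox{0.97\linewidth}{
\textbf{Algorithm 1.}
\begin{enumerate}
\item Grow the moats. Let $M$ be the complete graph on $R$ with weights $w$.
\item While some piece has $\Delta_M(X)>\ell(X)$, select such a piece minimizing $\ell(X)/\Delta_M(X)$, and add $X^\circ$ to $M$.
\item Take a minimum spanning tree of $M$. Let $F$ consist of the light edges of all selected pieces, together with those other edges of selected pieces that this tree uses. Each edge is placed in $V$ according to the labels of its ends.
\item Let $B$ be a spanning tree of the union of $F$ and its completion. Let $B_0$ be the completion of $\emptyset$.
\item Obtain $H_1$ from $B$ by adding a minimum cost perfect matching on $\odd(B)\triangle T$. Obtain $H_0$ from $B_0$ in the same way. Output the better of $H_0$ and $H_1$.
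\end{enumerate}}}
\medskip

Every component of $F$ contains a terminal, so the union in Step 4 is connected. Hence $H_0$ and $H_1$ are $T$-tours. For constant $h$ there are polynomially many pieces. A selected piece has $\Delta_M(X)=0$ from then on, so it is never selected again. Therefore the running time is polynomial.

\subsection{Joins}\label{sec:joins}
For an even set $Q$, a \emph{$Q$-join} is an edge multiset $J$ with $\odd(J)=Q$. Such a $J$ satisfies $d_J(S)\equiv|S\cap Q|\pmod 2$ for all $S$. Every tree containing $Q$ contains a $Q$-join. In a metric, the cheapest $Q$-join costs the same as the cheapest perfect matching on $Q$, and can be found in polynomial time \cite{EJ73}.

Let $\tau$ be the minimum cost of a $T$-join. We use two standard bounds on parity correction, in the tradition of \cite{Chr76,Ser78,Hoo91}.

\begin{lemma}\label{lem:joins}
\begin{enumerate}
\item[(i)] If $B'$ is a tree containing $T$, some $(\odd(B')\triangle T)$-join costs at most $c(B')-\tau$.
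\item[(ii)] For every even set $Q\subseteq V(H)$, some $Q$-join costs at most $(L+\tau)/2$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), remove from $B'$ the $T$-join that it contains. For (ii), add to $H$ a minimum cost perfect matching on $T$. The result is connected and Eulerian, and has cost $L+\tau$. Shortcut it to a cycle on $Q$, and take the cheaper of the two perfect matchings in this cycle.
\end{proof}

\subsection{Lower bounds from the moats}
Let $W$ be the minimum weight of a spanning tree of $R$ under $w$. We sum $\lambda_S$ over four disjoint families of moats:
\begin{itemize}
\item $Y_o$, over moats with $|S\cap T|$ odd;
\item $Y_e$, over moats with $|S\cap T|$ even that contain some but not all terminals;
\item $\Lambda_1$, over free moats that meet $V(H)$;
\item $\Lambda_0$, over free moats that miss $V(H)$.
\end{itemize}
Put $\Lambda=\Lambda_0+\Lambda_1$.

\begin{lemma}\label{lem:lower}
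We have
\[
W\le 2Y_o+2Y_e,\qquad \tau\ge Y_o,\qquad L\ge Y_o+2Y_e+2\Lambda_1,\qquad \Lambda_0\le bP.
\]
\end{lemma}
\begin{proof}
Let $n_t$ be the number of current moats at time $t$ that contain a terminal. All of these are active, and Kruskal's algorithm gives $W=2\int(n_t-1)\,dt$. If $n_t\ge2$, each of these moats contributes to $Y_o$ or $Y_e$. This gives the first inequality.

By Fact~\ref{fact:moats}, every edge multiset $A$ has $c(A)\ge\sum_S\lambda_S\,d_A(S)$. Every $T$-join, including $H$, crosses each moat counted in $Y_o$. A moat counted in $Y_e$ or $\Lambda_1$ splits $V(H)$ and contains an even number of vertices of $T$, so $H$ crosses it at least twice. This gives the second and third inequalities. The last is Fact~\ref{fact:moats} for $X=V\setminus V(H)$.
\end{proof}

\section{Proof Overview}\label{sec:overview}

This section is informal. First suppose that all penalties are $0$ or $\infty$, so that $\Lambda=0$. Without Step 2 we get a tree of cost at most $W$, and by Lemma~\ref{lem:joins}(i) a $T$-tour of cost at most
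\[
2W-\tau\le 3Y_o+4Y_e .
\]
Since $L\ge Y_o+2Y_e$, the even moats are paid for with ratio $2$ and the odd moats with ratio $3$.

Now imagine that we could find a tree of cost $(W+L)/2$, halfway between our first tree and $H$. The tour would then cost at most
\[
W+L-\tau\le (Y_o+2Y_e)+L\le 2L .
\]
We show that Step 2 misses the halfway point by at most $(\ln2-\frac12)$ times the loss of the tree that we compare against. Since this loss is about $L/3$, we get the ratio $2+\frac23(\ln2-\frac12)$ of Theorem~\ref{thm:steiner}.

With general penalties, the completion also pays $2\Lambda$ for the free moats. Those met by $H$ are then counted twice, because they also lengthen the pieces that come from $H$. So the bound for $H_1$ weakens as $\Lambda_1$ grows. On the other hand, if $\Lambda_1$ is large then $Y_o$ is small. In that case $B_0$ is not much longer than $H$, and Lemma~\ref{lem:joins}(ii) makes $H_0$ a good solution. Averaging the two bounds gives Theorem~\ref{thm:main}.

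\section{The Structure of $T$-Tours}\label{sec:structure}

\subsection{Even branching}
We consider multigraphs whose nodes are the terminals together with some \emph{Steiner nodes}. Each Steiner node is labelled by a vertex of $V$, and edge lengths are distances between labels. The following is a splitting-off argument in the spirit of Fleischner \cite{Fle90}.

\begin{lemma}\label{lem:even}
There is a connected multigraph of this kind, of length at most $L$, in which every Steiner node has degree at least four and is incident only to bridges.
\end{lemma}
\begin{proof}
Consider all connected multigraphs of this kind that have length at most $L$ and in which every Steiner node has even degree. The tour $H$ is one of them. Choose one with the fewest edges. It has no loops.

Let $v$ be a Steiner node. If $v$ had degree two, we could delete it and replace its two edges by one. So $v$ has degree at least four.

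Suppose that an edge $e=va$ lies on a cycle. This cycle uses two edges at $v$, so there is an edge $f=va'$ that is not on it. Replace $e$ and $f$ by the edge $aa'$, or by nothing if $a=a'$. No degree changes parity, and the length does not increase. The rest of the cycle still joins $v$ to $a$, and $a$ is joined to $a'$, so the graph stays connected. It has fewer edges, which is a contradiction.
\end{proof}

\subsection{Pieces of small loss}
We now apply the decomposition of \cite{BD97}, keeping track of the loss.

\begin{lemma}\label{lem:pieces}
There are pieces $X_1,\dots,X_r$ such that $X_1^\circ+\dots+X_r^\circ$ connects $R$ and
\[
c^*:=\sum_j c(X_j)\le\Big(1+\frac1h\Big)L,\qquad
\ell^*:=\sum_j\ell(X_j)\le\Big(\frac13+\frac1h\Big)L .
\]
\end{lemma}
\begin{proof}
Take the multigraph of Lemma~\ref{lem:even}. Each edge between two terminals is a piece with two marked nodes and no loss. The other edges split into trees whose leaves are terminals and whose internal nodes are Steiner nodes of degree at least four. It suffices to replace each such tree $Z$ by pieces that connect its leaves, with total length at most $(1+1/h)c(Z)$ and total loss at most $(1/3+1/h)c(Z)$.

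\paragraph{Light edges.} Root $Z$ at a leaf. Every Steiner node has at least three children. Declare a shortest edge to one of its children to be light. The light edges have total length at most $c(Z)/3$.

Next we make the tree binary. Let $v$ have children $z_1,\dots,z_m$, where $vz_m$ is light. Replace $v$ by a downward path $v_1,\dots,v_{m-1}$ of copies of $v$, joined by light edges of length zero. Attach $z_i$ to $v_i$ for $i<m$, and attach $z_m$ to $v_{m-1}$. Now every Steiner node has two children, exactly one of which is reached by a light edge.

\paragraph{Cutting.} For a Steiner node $v$, let $P_v$ be the path that takes the non-light edge from $v$ to a child and then follows light edges down to a leaf $t(v)$. These paths are edge-disjoint. Indeed, going upward from any edge of $P_v$, the first non-light edge is the first edge of $P_v$, and this determines $v$. Therefore, for some residue $i$, the set $D$ of Steiner nodes whose depth is $i$ modulo $h$ satisfies
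\[
\sum_{v\in D}c(P_v)\le c(Z)/h .
\]
Split each $v\in D$ into an upper copy, which keeps the edge to the parent, and a lower copy, which keeps the children. Give the upper copy a new leaf labelled $t(v)$, attached by a light edge. This edge has length at most $c(P_v)$. Mark all old and new leaves, including the root of $Z$.

Each resulting tree has fewer than $2^{h+1}$ nodes, plus at most $2^h$ new leaves. Every unmarked node has exactly one light edge to a child, and marked nodes have none. So the light components are downward paths, each containing one marked node, at its lower end. Hence the trees are pieces, and they satisfy the bounds on length and loss.

\paragraph{Connectivity.} We claim that for $v\in D$, the pieces at and below the lower copy of $v$ connect all leaves of $Z$ below $v$. We argue from the bottom up. Each such leaf either belongs to the piece of the lower copy, or lies below a node $u\in D$ whose upper copy is in that piece. In the second case the leaf is connected to $t(u)$ by induction, and $t(u)$ labels a marked node of the piece. This proves the claim. The same argument for the piece containing the root shows that all leaves of $Z$ are connected.
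\end{proof}

\section{Proof of the Tree Bound}\label{sec:tree}

Our main technical result compares $B$ with both $W$ and $L$.

\begin{theorem}\label{thm:tree}
For every $\theta\ge1$,
\[
c(B)+2\beta(V\setminus V(B))\le
\frac W\theta+\Big(\frac23\Big(1-\frac1\theta\Big)+\frac{\ln\theta}{3}+\frac{\ln\theta}{h}\Big)L+2\Lambda .
\]
\end{theorem}

Let $G$ be the final value of $\mst(M)$ plus the total loss of the selected pieces. The theorem follows from two lemmas, in which $c^*$ and $\ell^*$ are as in Lemma~\ref{lem:pieces}.

\begin{lemma}[The greedy step makes progress]\label{lem:greedy}
For every $\theta\ge1$,
\[
G\le \frac W\theta+\Big(1-\frac1\theta\Big)c^*+\Big(\ln\theta-1+\frac1\theta\Big)\ell^* .
\]
\end{lemma}

\begin{lemma}[The weights $w$ can be realized]\label{lem:complete}
We have $c(B)+2\beta(V\setminus V(B))\le G+2\Lambda$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:tree}]
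The coefficients of $c^*$ and $\ell^*$ in Lemma~\ref{lem:greedy} are nonnegative, and they add up to $\ln\theta$. Substitute the bounds of Lemma~\ref{lem:pieces} and apply Lemma~\ref{lem:complete}.
\end{proof}

\subsection{The greedy step makes progress}

\begin{proof}[Proof of Lemma~\ref{lem:greedy}]
We follow the analysis of \cite{RZ05}. For a connected multigraph $M$ on $R$, let $k_s(M)$ be the number of components formed by its edges of weight at most $s$. Then $\mst(M)=\int_0^\infty(k_s(M)-1)\,ds$. Adding several edge sets together lowers $k_s$ by at most the sum of the amounts by which they lower it separately. Also, $\sum_jX_j^\circ$ connects $R$ and has weight $c^*-\ell^*$. So at every moment of Step 2,
\begin{equation}\label{eq:gains}
\sum_j\Delta_M(X_j)\ \ge\ \mst(M)-\mst\Big(M+\sum_jX_j^\circ\Big)\ \ge\ \mst(M)-(c^*-\ell^*)=:\Gamma .
\end{equation}

Define $\psi(s)=1$ for $s\le\ell^*$ and $\psi(s)=\ell^*/s$ for $s>\ell^*$. This function is nonincreasing. Let $\Psi(z)=\int_0^z\psi(s)\,ds$.

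If $\Gamma>\ell^*$, then by \eqref{eq:gains} some $X_j$ has $\Delta_M(X_j)>0$ and $\ell(X_j)/\Delta_M(X_j)\le\ell^*/\Gamma<1$. This has two consequences. First, Step 2 stops only when $\Gamma\le\ell^*$, and at that point $\Psi(\Gamma)=\Gamma$. Second, every selected piece $X$ has $\ell(X)/\Delta_M(X)\le\psi(\Gamma)$; for $\Gamma\le\ell^*$ this holds simply because $\Delta_M(X)>\ell(X)$.

Selecting $X$ lowers $\Gamma$ by $\Delta_M(X)$, and
\[
\ell(X)\le\Delta_M(X)\,\psi(\Gamma)\le\Psi(\Gamma)-\Psi(\Gamma-\Delta_M(X)).
\]
Initially $\Gamma=W-c^*+\ell^*$. Summing over all iterations gives
\[
G\le c^*-\ell^*+\Psi(W-c^*+\ell^*).
\]
Finally, $\Psi(z)-z/\theta$ is maximized at $z=\theta\ell^*$, where it equals $\ell^*\ln\theta$. So $\Psi(z)\le z/\theta+\ell^*\ln\theta$ for all real $z$, and the lemma follows.
\end{proof}

\subsection{The weights $w$ can be realized}

\begin{proof}[Proof of Lemma~\ref{lem:complete}]
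Let $A$ be the completion of $F$, and let $K$ be the set of vertices that survive the deletions. Let $E_w$ be the set of original $w$-edges in the spanning tree of Step 3. Then
\begin{equation}\label{eq:F}
c(F)+w(E_w)\le G .
\end{equation}
The two ends of every other edge of that spanning tree are connected by $F$. Hence $E_w$ and $\sim$ together connect $R$.

Fix a time $t$ of the growth at which no event occurs. Call a merge edge \emph{early} if it was recorded before $t$, and \emph{late} otherwise. Form \emph{classes} by joining those current moats that contain equivalent terminals. A class is either a single free moat or a union of active moats that contain terminals. Let $m_t$ be the number of classes of the second kind. An edge of $E_w$ of weight at most $2t$ lies inside a current moat, so at least $m_t-1$ edges of $E_w$ have weight greater than $2t$. Therefore
\begin{equation}\label{eq:classes}
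2\int(m_t-1)\,dt\le w(E_w).
\end{equation}

After equivalent terminals are identified, the components formed by the accepted early edges are exactly the classes. So the late edges of $A$ contain no cycle, and no loop, on the classes. Since $A$ and $\sim$ connect $K$, these edges form a tree on the classes that meet $K$. Let $f_t$ be the number of active free moats that meet $K$, and let $\mathcal D_t$ be the family of current dead moats that meet $K$. Early edges leave no current moat. Counting degrees in the tree gives
\begin{equation}\label{eq:degrees}
\sum_{S\text{ active}}d_A(S)=2(m_t-1)+2f_t-\sum_{S\in\mathcal D_t}\big(d_A(S)-2\big).
\end{equation}
For $S\in\mathcal D_t$ we have $d_A(S)\ne0$ by connectivity and $d_A(S)\ne1$ by the deletion rule. So the last sum is nonnegative.

Merge edges have load equal to their length, so the left side of \eqref{eq:degrees} integrates to $c(A)$. Using \eqref{eq:classes},
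\[
c(A)\le w(E_w)+2\sum_{S\text{ free},\ S\cap K\ne\emptyset}\lambda_S .
\]
The set $V\setminus K$ is a union of dead moats, so Fact~\ref{fact:moats} gives
\begin{equation}\label{eq:pruned}
\beta(V\setminus K)=\sum_{S\cap K=\emptyset}\lambda_S .
\end{equation}
All moats in this sum are free. Hence $c(A)+2\beta(V\setminus K)\le w(E_w)+2\Lambda$. Since $c(B)\le c(F)+c(A)$ and $K\subseteq V(B)$, the lemma follows from \eqref{eq:F}.
\end{proof}

\section{Putting Everything Together}\label{sec:together}

\subsection{Correcting the parity of $B$}
Suppose $b\ge1/4$. By Lemma~\ref{lem:joins}(i),
\[
\obj(H_1)\le 2c(B)-\tau+4\beta(V\setminus V(B)).
\]
So for $1\le\theta\le2$, Theorem~\ref{thm:tree} gives
\begin{equation}\label{eq:H1}
\obj(H_1)\le\frac2\theta\,W-\tau+4\Lambda+\Big(\frac43\Big(1-\frac1\theta\Big)+\frac23\ln\theta+\frac2h\Big)L .
\end{equation}
For $\theta=2$ this reads
\begin{equation}\label{eq:H1two}
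\obj(H_1)\le W-\tau+4\Lambda+\Big(\frac{2+2\ln2}{3}+\frac2h\Big)L .
\end{equation}

\subsection{Correcting the parity of $B_0$}
Let $K=V(B_0)$. Lemma~\ref{lem:joins}(ii) applies only to vertices of $H$, so we must first make the other vertices of $K$ even. The next lemma does this. It is \cite[Lemma 5.1]{Ali26}, and we include its proof in our notation.

\begin{lemma}\label{lem:copies}
For every $U\subseteq K\setminus R$ there is a set $I\subseteq B_0$ such that all vertices of $U$ have even degree in $B_0+I$ and
\[
c(B_0)+c(I)+2\beta(V\setminus K)\le W+2\Lambda+2\beta(U).
\]
\end{lemma}
\begin{proof}
Let $N=K\setminus U$ and contract $N$ to one vertex. Scan the edges of $B_0$ in merge order and keep those that close no cycle. The kept edges form a forest $A'$ on $K$ with exactly one vertex of $N$ in each tree. So we can choose $I\subseteq A'$ to give every vertex of $U$ the required parity.

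Fix a time $t$ at which no event occurs. For each current moat $S$, the set $S\cap K$ is empty or induces a subtree of $B_0$, because $S$ and $K$ both induce subtrees of the tree of merge edges. Hence the late edges of $A'$ form a tree whose nodes are the current moats that meet $K$ and miss $N$, together with one node for all moats that meet $N$. Root this tree at that last node. Each late edge of $I$ is the parent edge of a different moat, which misses $N$ and has $d_I(S)>0$. So, over all current moats,
\[
\sum_S d_I(S)\le 2\,\big|\{S: S\cap N=\emptyset,\ d_I(S)>0\}\big| .
\]
Let $g_t$ be the number of active moats that meet $K$ and miss $N$. Let $z_t$ be the number of current dead moats that miss $N$ and have $d_I(S)=1$. Subtracting the degrees of the dead moats gives
\[
\sum_{S\text{ active}}d_I(S)\le 2g_t+z_t .
\]
If $S$ is counted by $z_t$, then $S\cap K\subseteq U$. So $d_{B_0}(S)+d_I(S)$ is even, and $d_{B_0}(S)$ is odd. By the deletion rule it is at least $3$. Thus \eqref{eq:degrees} for $F=\emptyset$, where $m_t=n_t$, gives
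\[
\sum_{S\text{ active}}d_{B_0}(S)\le2(n_t-1)+2f_t-z_t .
\]
Add these two inequalities and integrate. With \eqref{eq:pruned} we obtain
\[
c(B_0)+c(I)+2\beta(V\setminus K)\le W+2\Lambda+2\int g_t\,dt .
\]
By Fact~\ref{fact:moats}, the moats that miss $N$ have total $\lambda$-value at most $\beta(U)+\beta(V\setminus K)$. By \eqref{eq:pruned}, those that miss $K$ account for exactly $\beta(V\setminus K)$ of this. So $\int g_t\,dt\le\beta(U)$.
\end{proof}

Let $b=1/2$ and apply the lemma to $U=K\setminus V(H)$. Then $2\beta(U)\le P$ and $2\beta(V\setminus K)=\pi(V\setminus K)$. The even set $Q=\odd(B_0+I)\triangle T$ is contained in $V(H)$. Adding $I$ to any $Q$-join gives an $(\odd(B_0)\triangle T)$-join, so Lemma~\ref{lem:joins}(ii) yields
\begin{equation}\label{eq:H0}
\obj(H_0)\le W+2\Lambda+P+\frac{L+\tau}{2}.
\end{equation}

\subsection{Proofs of Theorems \ref{thm:main}, \ref{thm:lmp} and \ref{thm:steiner}}
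Throughout, let $h=\lceil2/\eps\rceil$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $b=1/2$. Give weight $2/5$ to \eqref{eq:H0} and weight $3/5$ to \eqref{eq:H1two}. The output has objective value at most
\[
\Big(W-\frac25\tau+\frac{16}5\Lambda_1\Big)+\Big(\frac{16}5\Lambda_0+\frac25P\Big)+\Big(\frac{3+2\ln2}{5}+\eps\Big)L .
\]
By Lemma~\ref{lem:lower}, the first bracket is at most
\[
\frac85Y_o+2Y_e+\frac{16}5\Lambda_1\le\frac85L,
\]
and the second is at most $\frac85P+\frac25P=2P$. The total is at most $(\rho+\eps)L+2P$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lmp}]
Let $b=1/4$ and use \eqref{eq:H1} with $\theta=4/3$:
\[
\obj(H_1)\le\Big(\frac32W-\tau+4\Lambda_1\Big)+4\Lambda_0+\Big(\frac13+\frac23\ln\frac43+\eps\Big)L .
\]
By Lemma~\ref{lem:lower}, the first bracket is at most $2Y_o+3Y_e+4\Lambda_1\le2L$, and $4\Lambda_0\le P$. The total is at most $(\rho'+\eps)L+P$.
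\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:steiner}]
Let $b=1/2$. Free moats have no budget, so $\Lambda=0$. Lemma~\ref{lem:lower} gives $W-\tau\le Y_o+2Y_e\le L$. By \eqref{eq:H1two}, $\obj(H_1)\le(\rho''+\eps)L$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}
We have no reason to think that our constants are tight. We end with the places where the analysis loses.

\paragraph{Open Directions Related to Penalties.}
\begin{itemize}
\item The difference between $2.48$ and $2.13$ comes entirely from $\Lambda_1$. A piece that passes through a free moat gets no credit for the penalties it collects there. Can such credit be given without being claimed by several pieces at once?
\end{itemize}

\paragraph{Open Directions Related to Steiner $T$-Tours.}
\begin{enumerate}
\item Is there a ratio below $2$? By Lemma~\ref{lem:joins}(i), a Steiner tree of cost at most $L+\tau/2$ would give the ratio $2$. Ours can exceed this value by roughly $0.064L$.
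\item For tours and paths, penalties are now known not to push the ratio above $3/2$. For general $T$, is the prize-collecting problem harder to approximate than the spanning one?
\end{enumerate}

\begin{thebibliography}{AGHJM25}
\bibitem[ABHK11]{ABHK11} A. Archer, M. Bateni, M. Hajiaghayi and H. Karloff. Improved approximation algorithms for prize-collecting Steiner tree and TSP. \emph{SIAM J. Comput.} 40, 2011.
\bibitem[AGHJM25]{AGHJM25} A. Ahmadi, I. Gholami, M. Hajiaghayi, P. Jabbarzade and M. Mahdavi. Breaking a long-standing barrier: $2-\eps$ approximation for Steiner forest. \emph{FOCS}, 2025.
\bibitem[AKR95]{AKR95} A. Agrawal, P. Klein and R. Ravi. When trees collide: an approximation algorithm for the generalized Steiner problem on networks. \emph{SIAM J. Comput.} 24, 1995.
\bibitem[Ali26]{Ali26} M. Alimi. Prize-collecting TSP below $3/2$. arXiv:2612.37730, 2026.
\bibitem[BD97]{BD97} A. Borchers and D.-Z. Du. The $k$-Steiner ratio in graphs. \emph{SIAM J. Comput.} 26, 1997.
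\bibitem[BGSW93]{BGSW93} D. Bienstock, M. X. Goemans, D. Simchi-Levi and D. P. Williamson. A note on the prize collecting traveling salesman problem. \emph{Math. Program.} 59, 1993.
\bibitem[BKN24]{BKN24} J. Blauth, N. Klein and M. N\"agele. A better-than-1.6-approximation for prize-collecting TSP. \emph{IPCO}, 2024.
\bibitem[CFG15]{CFG15} J. Cheriyan, Z. Friggstad and Z. Gao. Approximating minimum-cost connected $T$-joins. \emph{Algorithmica} 72, 2015. arXiv:1207.5722.
\bibitem[Chr76]{Chr76} N. Christofides. Worst-case analysis of a new heuristic for the travelling salesman problem. Technical report, Carnegie Mellon University, 1976.
\bibitem[EJ73]{EJ73} J. Edmonds and E. L. Johnson. Matching, Euler tours and the Chinese postman. \emph{Math. Program.} 5, 1973.
\bibitem[Fle90]{Fle90} H. Fleischner. \emph{Eulerian Graphs and Related Topics}, Part 1, Vol. 1. North-Holland, 1990.
\bibitem[GT25]{GT25} A. Gupta and V. Traub. Steiner forest: a simplified better-than-2 approximation. Preprint, 2025.
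\bibitem[GW95]{GW95} M. X. Goemans and D. P. Williamson. A general approximation technique for constrained forest problems. \emph{SIAM J. Comput.} 24, 1995.
\bibitem[Hoo91]{Hoo91} J. A. Hoogeveen. Analysis of Christofides' heuristic: some paths are more difficult than cycles. \emph{Oper. Res. Lett.} 10, 1991.
\bibitem[Li26]{Li26} H. Li. Reducing prize-collecting stroll and related routing problems to prize-collecting TSP. arXiv:2606.18157, 2026.
\bibitem[RZ05]{RZ05} G. Robins and A. Zelikovsky. Tighter bounds for graph Steiner tree approximation. \emph{SIAM J. Discrete Math.} 19, 2005.
\bibitem[Seb13]{Seb13} A. Seb\H{o}. Eight-fifth approximation for the path TSP. \emph{IPCO}, 2013.
\bibitem[Ser78]{Ser78} A. I. Serdyukov. On some extremal walks in graphs. \emph{Upravlyaemye Sistemy} 17, 1978.
\bibitem[Tra20]{Tra20} V. Traub. Improving on Best-of-Many-Christofides for $T$-tours. \emph{Oper. Res. Lett.} 48, 2020. arXiv:2009.09743.
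\end{thebibliography}

\end{document}
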